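\documentclass{amsart}
\usepackage{amsmath,amssymb,mathptmx,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{dbp}{$\dbar$-problem for $E$}
\theoremstyle{definition}
\newtheorem{rhp}{Riemann-Hilbert Problem}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\dbar}{{\overline{\partial}}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pmtwo}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Long--time asymptotics for the NLS equation with integrable initial data}
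\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the error in the Zakharov--Manakov formula for the defocusing nonlinear Schr\"odinger (NLS) equation, uniformly in space, by a weighted $L^1$ norm of the initial data with an optimal weight. After an explicit correction of its phase, the formula holds for all data in $L^1\cap L^2$. This yields a $t^{-1/2}$ dispersive estimate whose constant depends only on the $L^1$ norm.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior as $t\to\infty$ of solutions of the defocusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
iq_t+q_{xx}-2|q|^2q=0,\qquad q(x,0)=q_0(x).
\end{equation}
Every $q_0\in L^2(\R)$ generates a global solution, unique in $C(\R;L^2)\cap L^4_{loc}(\R;L^\infty)$, and the map $q_0\mapsto q(\cdot,t)$ is continuous on $L^2$ \cite{Ts}. For localized data the solution is described by the formula of Zakharov and Manakov \cite{ZM} (see also \cite{SA,Its}),
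\begin{equation}\label{ZM}
q(x,t)=t^{-1/2}\alpha(z_0)e^{ix^2/(4t)-i\nu(z_0)\log(8t)}+\cE(x,t),\qquad z_0=-\frac{x}{4t},
\end{equation}
in which $\nu=-\frac1{2\pi}\log(1-|r|^2)$, $|\alpha|^2=\nu/2$, and
\begin{equation}\label{argalpha}
\arg\alpha(z)=-2\int_{-\infty}^z\log(z-s)\,d\nu(s)+\frac\pi4+\arg\Gamma(i\nu(z))-\arg r(z).
\end{equation}
The reflection coefficient $r$ of $q_0$ is defined below. When $\nu$ is not differentiable, the integral in \eqref{argalpha} is read after an integration by parts, as $\int_0^\infty(\nu(z-s)-\nu(z)\mathbf 1_{s<1})\,ds/s$.

What is known about $\|\cE(\cdot,t)\|_\infty$ depends on the class of data. Write $L^{2,\sigma}=\{f:(1+|y|)^\sigma f\in L^2\}$ and $H^{1,1}=H^1\cap L^{2,1}$. The nonlinear steepest descent method \cite{DZ93} gave $\cO(t^{-1}\log t)$ for smooth, rapidly decaying data \cite{DIZ}. For Schwartz data there is a complete expansion \cite{DZ94}, whose next term has order $t^{-3/2}\log^2t$. For data in $H^{1,1}$, Deift and Zhou \cite{DZ03} proved $\cO(t^{-1/2-\kappa})$ for all $\kappa<1/4$. Dieng and McLaughlin \cite{DM} reached $\cO(t^{-3/4})$ with the $\dbar$ method of \cite{MM}, and it is observed in \cite{DMM} that their argument needs only $r\in H^1$. Cuccagna and Pelinovsky \cite{CP}, working with the focusing equation, carried the method to $L^{2,\sigma}$ with $1/2<\sigma\le1$. Liu and Yang \cite{LY} obtained $o(t^{-1}\log t)$ for data in $H^2\cap L^{2,4}$. For small data in weighted Sobolev spaces there are also proofs that avoid inverse scattering \cite{HN,IT}.

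All of these results assume at least $q_0\in L^{2,\sigma}$ for some $\sigma>1/2$. Without weights, Chen \cite{Chen} recently showed that modified scattering to a fixed profile can fail for a smooth datum in $L^1\cap L^2$. He also proved, for every datum in $L^2$, an asymptotic formula in the $L^2$ norm, whose phase is produced by an approximation procedure. It gives no pointwise information and no rate.

For the linear equation the Fresnel formula settles the matter: the error is at most $(4\pi t)^{-1/2}\int|q_0(y)|\,|e^{iy^2/(4t)}-1|\,dy$, and so $L^1$ is the natural class. We prove the nonlinear counterpart of this bound. Define the increasing function
\[
\omega(\lambda)=\begin{cases}\lambda^2\log^2(e/\lambda),&0\le\lambda\le1,\\ \log(e\lambda),&\lambda\ge1.\end{cases}
\]

\begin{thm}\label{main}
Suppose that $q_0\in L^2(\R)$ and $\int|q_0(y)|\log(2+|y|)\,dy<\infty$. Then for every $t>0$,
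\[
\|\cE(\cdot,t)\|_\infty\le\frac{C}{\sqrt t}\int_\R|q_0(y)|\,\omega\Big(\frac{|y|}{\sqrt t}\Big)\,dy,
\]
where $C$ depends only on an upper bound for $\|q_0\|_1$.
\end{thm}

\begin{cor}\label{rates}
For such data, as $t\to\infty$,
\[
\|\cE(\cdot,t)\|_\infty=\begin{cases}
o(t^{-1/2})&\text{always},\\
o(t^{-1/4-\sigma/2})&\text{if $q_0\in L^{2,\sigma}$, $1/2<\sigma<5/2$},\\
\cO(t^{-3/2}\log^2t)&\text{if $y^2q_0\in L^1$}.
\end{cases}
\]
\end{cor}

Three points deserve emphasis.
\begin{enumerate}
\item No smoothness or smallness is assumed. On $H^{1,1}$ the error $\cO(t^{-3/4})$ of \cite{DM} becomes $o(t^{-3/4})$, and two moments already give the rate that holds for Schwartz data.
\item The logarithmic moment can be dropped if the phase is corrected (Theorem~\ref{L1}).
\item The weight $\omega$ is optimal at zero and at infinity, and none of the three rates can be improved (Theorem~\ref{sharp}).
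\end{enumerate}

To state the last two results we recall the scattering transform \cite{FT,DZ03}. With the free solution factored out, the Zakharov--Shabat system reads
\begin{equation}\label{zs}
\partial_y\psi=\pmtwo0{q_0(y)e^{2iyz}}{\overline{q_0(y)}e^{-2iyz}}0\psi .
\end{equation}
Let $(A_L,B_L)^T$ be the Jost solution equal to $(1,0)^T$ at $y=-\infty$, and $(B_R,A_R)^T$ the one equal to $(0,1)^T$ at $y=+\infty$. For real $z$ set
\[
a(z)=A_L(+\infty,z)=A_R(-\infty,z),\qquad b(z)=B_L(+\infty,z),\qquad r=b/a .
\]
Then $|a|^2-|b|^2=1$, so that $\nu=\frac1\pi\log|a|=\frac1{2\pi}\log(1+|b|^2)$. The solution of \eqref{nls} is recovered from the following problem.

\begin{rhp}\label{rhp1}
Find a $2\times2$ matrix $M(z)$, analytic off $\R$, with $M=I+\cO(1/z)$ at infinity and $M_+=M_-V$ on $\R$, where
\[
V=\pmtwo{1-|r|^2}{-\bar re^{-2it\theta}}{re^{2it\theta}}1,\qquad\theta=2z^2-4z_0z .
\]
\end{rhp}

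We use this only for $q_0\in C_c^\infty$. It is then classical that a bounded solution exists, continuous up to $\R$ from each side, and that
\begin{equation}\label{recon}
q(x,t)=2i(M_1)_{12},\qquad M_1=\lim_{z\to i\infty}z(M(z)-I).
\end{equation}

Let $\nu(z;y)=\frac1\pi\log|A_R(y,z)|\ge0$. This is the function $\nu$ of the truncated datum $q_0\mathbf 1_{(y,\infty)}$. The corrected phase is
\begin{equation}\label{Theta}
\Theta(x,t)=\int_\R\frac{s}{s^2+1/(8t)}\,\big[\nu(z_0+s)-2\nu(z_0+s;4ts)\big]\,ds .
\end{equation}
We show below that this integral converges absolutely. For $b\in\C$ and $\nu=\frac1{2\pi}\log(1+|b|^2)$ put
\begin{equation}\label{F}
F(b)=\frac{\sqrt\pi\,e^{i\pi/4}e^{\pi\nu/2}}{b\,\Gamma(-i\nu)}=\sqrt{\nu/2}\;e^{i(\pi/4+\arg\Gamma(i\nu)-\arg b)},\qquad F(0)=0 .
\end{equation}
The function $F$ is smooth, being $\bar b$ times a smooth function of $|b|^2$.

\begin{thm}\label{L1}
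For every $q_0\in L^1\cap L^2$ and every $t>0$,
\[
\Big\|q(x,t)-\frac{F(b(z_0))}{\sqrt t}\,e^{ix^2/(4t)-i\Theta(x,t)}\Big\|_{L^\infty_x}\le\frac C{\sqrt t}\int_\R|q_0(y)|\min\Big\{1,\omega\Big(\frac{|y|}{\sqrt t}\Big)\Big\}dy,
\]
where $C$ depends only on an upper bound for $\|q_0\|_1$. In particular the left side is $o(t^{-1/2})$, and
\begin{equation}\label{disp}
\|q(\cdot,t)\|_\infty\le C\,\|q_0\|_1\,t^{-1/2},\qquad t>0 .
\end{equation}
\end{thm}

\begin{thm}\label{sharp}
\begin{enumerate}
\item[(a)] For every nonzero Schwartz datum,
\[
\limsup_{t\to\infty}\ t^{3/2}(\log t)^{-2}\|\cE(\cdot,t)\|_\infty>0 .
\]
\item[(b)] Let $\sigma>1/2$ and let $\phi(t)>0$ tend to $0$. There is $q_0\in H^1\cap L^{2,\sigma}$ for which $\|\cE(\cdot,t)\|_\infty$ is not $\cO(\phi(t)\,t^{-1/4-\sigma/2})$.
\item[(c)] Let $0\le q_0\in L^1\cap L^2$. Then \eqref{ZM} holds with $\|\cE(\cdot,t)\|_\infty=o(t^{-1/2})$ for some function $\alpha$ if and only if $\int q_0(y)\log(2+|y|)\,dy<\infty$.
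\end{enumerate}
\end{thm}

The mechanism behind (c), a phase shift proportional to the logarithm of the distance between two parts of the datum, is the one found in \cite{Chen}.

The proof follows the plan of \cite{DM}: factor the jump, extend the factors off $\R$ without regard to analyticity, remove a parabolic cylinder model, and estimate a $\dbar$-problem. The new ingredient is the extension. The jump matrix has a classical factorization for each point $y$ at which the datum is cut in two (\cite{FT}; it is also used in \cite{Chen}). We let this point move with $z$. The $\dbar$ derivative of the resulting extension is then bounded by $|q_0|$ itself, and no derivative of $r$ appears.

\section{Proof of the results}

Throughout, $m=\|q_0\|_1$ and $z=u+iv$. Until Section~\ref{sec:sharp}, the letter $C$ and the symbol $\cO$ stand for constants depending only on an upper bound for $m$, unless we say otherwise. We write $\sigma_1,\sigma_3$ for the Pauli matrices and $e_{12},e_{21}$ for the off-diagonal matrix units. For scalars $f^*(z)=\overline{f(\bar z)}$, and for matrices $X^\#(z)=\sigma_1\overline{X(\bar z)}\sigma_1$.

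\subsection{The scattering data}

For $v\ge0$ put $f_L=e^{2iyz}B_L/A_L$ and $f_R=e^{-2iyz}B_R/A_R$.

\begin{lem}\label{scat}
Let $q_0\in L^1\cap L^2$.
\begin{enumerate}
\item[(i)] For $v\ge0$ we have $|f_L|,|f_R|\le\tanh m$ and $|A_L|^{\pm1},|A_R|^{\pm1}\le e^m$. These four functions are Lipschitz in $q_0\in L^1$, with a constant $C$ independent of $y,z$. Moreover
\begin{equation}\label{ric}
\begin{gathered}
\partial_yA_R=\bar q_0f_RA_R,\\
\partial_y\frac{B_L}{A_L}=e^{-2iyz}(\bar q_0-q_0f_L^2),\qquad
\partial_y\frac{B_R}{A_R}=e^{2iyz}(q_0-\bar q_0f_R^2),
\end{gathered}
\end{equation}
and hence $|\partial_y\nu(s;y)|\le|q_0(y)|/\pi$.
\item[(ii)] $b(z)=\int e^{-2izY}d\mu(Y)$, where the measure $\mu$ is supported in the closed convex hull of the support of $q_0$, and
\[
\int\varphi(|Y|)\,d|\mu|\le e^m\int\varphi(|y|)\,|q_0(y)|\,dy
\]
for every nondecreasing $\varphi\ge0$. If $q_0\ge0$, then $\mu\ge q_0\,dy$ and $\mu(\R)=\sinh m$.
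\item[(iii)] For real $s$,
\begin{align*}
|\nu(s)-\nu(0)|&\le C\int\min(1,|ys|)\,|q_0(y)|\,dy,\\
|\nu(s)+\nu(-s)-2\nu(0)|&\le C\int\min(1,|ys|^2)\,|q_0(y)|\,dy .
\end{align*}
\item[(iv)] For $S\ge1$ and $z_0\in\R$,
\[
\int_{|s|\ge S}\sup_y\nu(z_0+s;y)\,\frac{ds}{|s|}\le C(1+\|q_0\|_2^2)\,S^{-1/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) The functions $A_L$ and $\tilde B=e^{2iyz}B_L$ solve
\begin{equation}\label{volt}
A_L(y)=1+\int_{-\infty}^yq_0\tilde B\,dy',\qquad\tilde B(y)=\int_{-\infty}^ye^{2iz(y-y')}\bar q_0A_L\,dy' .
\end{equation}
The exponential has modulus at most one, so Gronwall's inequality shows that both are bounded and Lipschitz in $q_0$. As long as $A_L\ne0$, \eqref{zs} gives $\partial_y\log A_L=q_0f_L$ and
\[
\tfrac12\partial_y|f_L|^2=\re(q_0f_L)(1-|f_L|^2)-2v|f_L|^2 .
\]
Hence $|f_L|\le\tanh m$ and $|\log A_L|\le m$, and $A_L$ never vanishes. The right Jost solution is treated in the same way, and \eqref{ric} is immediate from \eqref{zs}.

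(ii) Iterating \eqref{volt},
\[
b(z)=\sum_{n\text{ odd}}\ \int_{y_1>\dots>y_n}\bar q_0(y_1)q_0(y_2)\cdots\bar q_0(y_n)\,e^{-2iz(y_1-y_2+\dots+y_n)}\,dy_1\cdots dy_n .
\]
The alternating sum $Y$ lies in $[y_n,y_1]$, so $\varphi(|Y|)\le\sum_j\varphi(|y_j|)$. The $n$th term therefore contributes at most $\frac{nm^{n-1}}{n!}\int\varphi(|y|)|q_0|\,dy$. The claims for $q_0\ge0$ can be read off from the series.

(iii) By (ii), both bounds hold with $b$ in place of $\nu$. Since $\nu$ is a smooth function of $b$ and $|b|\le C$, they pass to $\nu$ by Taylor's formula. The quadratic remainder is controlled by $(\int\min(1,|ys|)|q_0|)^2\le m\int\min(1,|ys|^2)|q_0|$.

(iv) The trace formula $\int\nu=\frac12\|q_0\|_2^2$ for smooth data \cite{FT} gives $\int\nu(s;y)\,ds\le\frac12\|q_0\|_2^2$ in general, by (i) and Fatou's lemma. In the spirit of \cite{CK}, divide $\R$ by points $-\infty=y_0<\dots<y_N=\infty$ into intervals on which $\int|q_0|=m/N$. By (i),
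\[
\sup_y\nu(s;y)\le\frac m{\pi N}+\sum_{k<N}\nu(s;y_k).
\]
The part of the integral over $R\le|s|\le2R$ is thus at most $m/N+N\|q_0\|_2^2/R$. Take $N=\lceil\sqrt R\,\rceil$ and sum over $R=2^jS$.
\end{proof}

By (i) and (iv), the integral \eqref{Theta} converges absolutely. It is continuous in $(x,t)$, and also with respect to $q_0\in L^1\cap L^2$. Next, $\log a=\int q_0f_L\,dy$ is bounded and analytic in $\C^+$, tends to zero at $i\infty$, and has real part $\pi\nu\in L^1$ on $\R$. Therefore
\begin{equation}\label{outer}
\log a(z)=-i\int_\R\frac{\nu(s)}{s-z}\,ds,\qquad z\in\C^+ .
\end{equation}

The symmetries of \eqref{nls} will reduce Theorem~\ref{L1} to the point $x=0$, $t=1/8$, where $2it\theta=iz^2/2$. Set
\[
\eps=\int|q_0|\min\{1,\omega(|y|)\}\,dy,\quad
\eta=\int|q_0|\min\{1,\omega(|y|)\}^{1/2}dy,\quad
\eps_0=\int_{|y|>1}|q_0|\,dy .
\]
Then $\eps_0\le\eps\le\eta\le m$, and $\eta^2\le m\eps$ by the Cauchy--Schwarz inequality.

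\begin{prop}\label{core}
If $q_0\in C_c^\infty(\R)$, then
\[
\big|q(0,1/8)-\sqrt8\,F(b(0))\,e^{-i\Theta(0,1/8)}\big|\le C\eps .
\]
\end{prop}

Until this proposition is proved, $q_0\in C_c^\infty$, $x=0$ and $t=1/8$. A superscript $c$ marks objects built from the central part $q_0^c=q_0\mathbf 1_{[-1,1]}$ of the datum, and we put $b_0=b^c(0)$, $\nu_0=\nu^c(0)$.

The contour $\Sigma$ is the union of the rays $\Sigma_k=e^{i(2k-1)\pi/4}\R_+$, $k=1,\dots,4$, oriented outward. Together with $\R$ it cuts the plane into sectors $\Omega_1,\dots,\Omega_6$, numbered counterclockwise starting from $\Omega_1=\{0<\arg z<\pi/4\}$. On $\Sigma$, the subscript $\circ$ denotes boundary values from $\Omega_2\cup\Omega_5$, and $\bullet$ denotes those from the other side. Errors on $\Sigma$ are measured against
\[
\rho(z)=(1+|\log|z||)\,e^{-|z|^2/4}\in L^1(\Sigma)\cap L^2(\Sigma).
\]

\subsection{A model scalar RHP}

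Define
\begin{gather*}
\kappa(s)=\sgn(s)\max(1,|s|/2),\qquad n(s)=\nu(s;\kappa(s)),\\
w=\nu-2n,\qquad\vartheta=\int_\R\frac{s\,w(s)}{s^2+1}\,ds .
\end{gather*}
Since $\kappa(s)=s/2$ for $|s|\ge2$, Lemma~\ref{scat}(i) gives
\begin{equation}\label{thetas}
|\vartheta-\Theta(0,1/8)|\le\frac2\pi\int_0^2s\int_{s/2\le|y|\le1}|q_0(y)|\,dy\,ds\le C\eps .
\end{equation}
For $z\notin\R$ put $k(s,z)=\frac1{s-z}-\frac s{s^2+1}$ and
\[
\delta(z)=e^{i\vartheta/2}\exp\Big(i\int_\R\frac{n(s)}{s-z}\,ds\Big),\qquad
\Delta(z)=\exp\Big(-i\int_\R w(s)k(s,z)\,ds\Big).
\]
Thus $\delta$ solves the scalar problem $\delta_+=\delta_-e^{-2\pi n}$. The functions $\log|\delta|$ and $\log|\Delta|$ are Poisson integrals of bounded functions, so $|\delta|^{\pm1},|\Delta|^{\pm1}\le C$. Also $\delta^*=1/\delta$ and $\Delta^*=1/\Delta$. By \eqref{outer} and the Plemelj formula,
\begin{equation}\label{deltaid}
a\delta^2=\Delta\ \text{ in }\C^+,\qquad|\delta_+(s)A_R(\kappa(s),s)|=1\ \text{ on }\R\setminus\{0\}.
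\end{equation}
The function $n$ is locally Lipschitz away from $0$. It vanishes for large positive $s$, and for large negative $s$ it equals the Schwartz function $\nu$. Hence $\delta$ has continuous boundary values on $\R\setminus\{0\}$, and $\delta=e^{i\vartheta/2}+\cO(1/z)$ at infinity with a constant depending on $q_0$.

\begin{lem}\label{scalar}
On $\Sigma\cap\C^+$ we have $|\delta^{\pm2}-(\delta^c)^{\pm2}|\le C\eps_0(1+|\log|z||)$. Moreover $\Delta^c(z)=(-z^2)^{i\nu_0}e^{\Lambda(z)}$, with the principal branch, where on $\Sigma$
\[
|\re\Lambda|\le C,\qquad|\Lambda(z)|\le C\eta(1+|z|^2),\qquad|\Lambda(z)+\Lambda(-z)|\le C\eps(1+|z|^2).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{scat}(i), $|w-w^c|\le C\eps_0$ and $|a-a^c|\le C\eps_0$. For $z\in\Sigma$,
\[
\int|k(s,z)|\,ds\le C\int\frac{1+|sz|}{(|s|+|z|)(1+s^2)}\,ds\le C(1+|\log|z||).
\]
The exponential function is Lipschitz on vertical strips, so the first claim follows from $\delta^2=\Delta/a$.

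For the central part, $w^c(s)=\sgn(s)\nu^c(s)$. Since $\int\sgn(s)k(s,z)\,ds=-\log(-z^2)$, we obtain $\Lambda=\Lambda_o+\Lambda_e$, with odd and even parts
\begin{align*}
\Lambda_o(z)&=-i\int_0^\infty\big(\nu^c(s)-\nu^c(-s)\big)\frac{z}{s^2-z^2}\,ds,\\
\Lambda_e(z)&=-i\int_0^\infty\big(\nu^c(s)+\nu^c(-s)-2\nu_0\big)\frac{s(1+z^2)}{(s^2-z^2)(s^2+1)}\,ds .
\end{align*}
On $\Sigma$ we have $|s^2-z^2|\ge(s^2+|z|^2)/\sqrt2$. For $|y|\le1$,
\begin{align}
\int_0^\infty\frac{|z|\min(1,|y|s)}{s^2+|z|^2}\,ds&\le(1+|z|)\,|y|\log\frac e{|y|},\nonumber\\
\int_0^\infty\frac{\min(1,y^2s^2)}{s(s^2+1)}\,ds&\le C\omega(|y|),\label{omegaint}
\end{align}
and \eqref{omegaint} holds for $|y|>1$ as well. Lemma~\ref{scat}(iii), applied to $q_0^c$, now gives $|\Lambda_o|\le C\eta(1+|z|)$ and $|\Lambda_e|\le C\eps(1+|z|^2)$. Finally, $\re\Lambda$ is bounded because $|\Delta^c|^{\pm1}$ and $|(-z^2)^{\pm i\nu_0}|$ are.
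\end{proof}

\subsection{A model matrix RHP}

Given a scalar function $p$ on $\C\setminus\R$, let
\[
U[p]=\begin{cases}
I+p\,e_{21}\ \text{ in }\Omega_1,&I-p^*e_{12}\ \text{ in }\Omega_3,\\
I-p\,e_{21}\ \text{ in }\Omega_4,&I+p^*e_{12}\ \text{ in }\Omega_6,
\end{cases}
\]
and $U[p]=I$ in $\Omega_2\cup\Omega_5$. Note that $U[p]^\#=U[p]$. We need the two functions
\[
p(z)=\frac{b^c(z)}{\Delta^c(z)}\,e^{iz^2/2},\qquad p_0(z)=b_0(-z^2)^{-i\nu_0}e^{iz^2/2}.
\]

\begin{rhp}\label{rhp2}
Find a bounded matrix $P$, analytic off $\Sigma$, with $P\to I$ at infinity and $P_\circ=P_\bullet U[p_0]_\bullet$ on $\Sigma\setminus\{0\}$.
\end{rhp}

Put $r_0=b_0e^{-\pi\nu_0}$, so that $1-|r_0|^2=e^{-2\pi\nu_0}$. Then $p_0=r_0z^{-2i\nu_0}e^{iz^2/2}$ on $\Sigma_1$, and $p_0=\frac{r_0}{1-|r_0|^2}z^{-2i\nu_0}e^{iz^2/2}$ on $\Sigma_3$. This is therefore the standard parabolic cylinder problem with parameter $r_0$; see \cite{Its,DIZ}, \cite[\S2.2]{DM} and \cite{DMM}. We quote the following facts from these references. The problem has a unique solution, $\det P=1$, and $P$ is bounded uniformly for $|r_0|\le\tanh m$. At infinity $P=I+P_1/z+\cO(z^{-2})$, with
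\begin{equation}\label{P1}
2i(P_1)_{12}=\frac{2\sqrt{2\pi}\,e^{i\pi/4}e^{-\pi\nu_0/2}}{r_0\,\Gamma(-i\nu_0)}=\sqrt8\,F(b_0).
\end{equation}
(If $b_0=0$, then $P=I$.) Since $p_0$ is even, $U[p_0](-z)=\sigma_3U[p_0](z)\sigma_3$, and uniqueness gives
\begin{equation}\label{parity}
P(-z)=\sigma_3P(z)\sigma_3 .
\end{equation}

\begin{lem}\label{jlem}
On $\Sigma_1\cup\Sigma_3$ the difference $j=p-p_0$ satisfies
\[
|j(z)|\le C\eta\,\rho(z),\qquad|j(z)+j(-z)|\le C\eps\,\rho(z).
\]
\end{lem}

\begin{proof}
Let $b_1=b^c-b_0$. By Lemma~\ref{scat}(ii),
\[
|b_1(z)|\le C\eta|z|e^{2|v|},\qquad|b_1(z)+b_1(-z)|\le C\eps|z|^2e^{2|v|}.
\]
We have
\[
j=\Big[b_1-b_0\Lambda+b_1(e^{-\Lambda}-1)+b_0(e^{-\Lambda}-1+\Lambda)\Big](-z^2)^{-i\nu_0}e^{iz^2/2}.
\]
The factor outside the bracket is even, and is $\cO(e^{-|z|^2/2})$ on these rays. By Lemma~\ref{scalar}, the first two terms in the bracket are $\cO(\eta)$, their even parts are $\cO(\eps)$, and the last two terms are $\cO(\eta^2)$, all up to a factor $(1+|z|)^4e^{2|v|}$. Since $\eta^2\le m\eps$, both bounds follow.
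\end{proof}

\subsection{The RHP for NLS}

\subsubsection{Step 1: a factorization for each cut point}

For $y\in\R$ and real $z$ let
\[
\Phi(y,z)=e^{-iz^2\sigma_3/4}\,\Phi_0(y,z)\,e^{iz^2\sigma_3/4},\qquad\Phi_0=\pmtwo{A_L/a}{B_R}{B_L/a}{A_R}.
\]
The Wronskian identity $a=A_LA_R-B_LB_R$ gives $\det\Phi_0=1$. Both $\Phi_0$ and $\Phi_0^\#$ solve \eqref{zs}, so $(\Phi_0^\#)^{-1}\Phi_0$ does not depend on $y$. At $y=+\infty$ we have $\Phi_0=I+re_{21}$ and $\Phi_0^\#=I+\bar re_{12}$. Therefore
\begin{equation}\label{fact}
V(z)=\Phi^\#(y,z)^{-1}\,\Phi(y,z)\qquad\text{for every }y .
\end{equation}

\subsubsection{Step 2: extension with a moving cut point}

For $z\in\C^+\setminus\Sigma$ take $y_L=\kappa(u-v)$ and $y_R=\kappa(u+v)$, and define
\[
\beta=\delta^2\,(A_RB_R)(y_R,z)\,e^{-iz^2/2},\qquad
\gamma=\frac{1}{\delta^2A_R(y_R,z)^2}\,\frac{B_L}{A_L}(y_L,z)\,e^{iz^2/2},
\]
\[
U=\pmtwo{(1-\beta\gamma)^{-1}}{\beta}{\gamma(1-\beta\gamma)^{-1}}{1}.
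\]
In $\C^-$ put $U=U^\#$. Let $h(s)=|q_0(s/2)|\mathbf 1_{|s|>2}$, so that $\int h=2\eps_0$.

\begin{prop}\label{ext}
The matrix $U$ has the following properties.
\begin{enumerate}
\item[(i)] $\det U=1$ and $|U|\le C$. At infinity $U=I+\cO(1/z)$, with a constant depending on $q_0$, and $U(iv)=I$ for large $v$.
\item[(ii)] $(U\delta^{\sigma_3})_+=(U\delta^{\sigma_3})_-V$ on $\R\setminus\{0\}$.
\item[(iii)] In each sector $U$ is locally Lipschitz, and
\[
|\dbar U|\le Ce^{-v^2/2}\big(h(u+v)+h(u-v)\big).
\]
\item[(iv)] From either side of $\Sigma$, $|U-U[p]|\le C\eps_0\,\rho(z)$.
\end{enumerate}
\end{prop}

\begin{proof}
By symmetry it is enough to work in $\C^+$. With $A_R,f_R$ evaluated at $y_R$ and $f_L$ at $y_L$,
\begin{equation}\label{bg}
\beta=(\delta A_R)^2f_R\,e^{2iy_Rz-iz^2/2},\qquad\gamma=(\delta A_R)^{-2}f_L\,e^{-2iy_Lz+iz^2/2}.
\end{equation}
Since $|\kappa(s)-s/2|\le1$, we have $2y_R\ge u+v-2$ and $2y_L\le u-v+2$. Hence
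\begin{equation}\label{gauss}
|e^{2iy_Rz-iz^2/2}|=e^{v(u-2y_R)}\le e^{2v-v^2},\qquad|e^{-2iy_Lz+iz^2/2}|=e^{v(2y_L-u)}\le e^{2v-v^2}.
\end{equation}
Since $y_R\ge y_L$, we also have $|\beta\gamma|=|f_Rf_L|e^{-2v(y_R-y_L)}\le\tanh^2m<1$.

(i) Boundedness follows from the above. One integration by parts in \eqref{volt}, and in its analogue from the right, shows that $f_L$ and $f_R$ are $\cO(1/z)$ uniformly in $y$. For $z=iv$ with $v$ large, $y_L$ lies to the left of the support of $q_0$ and $y_R$ to its right, so $\beta=\gamma=0$.

(ii) On $\R\setminus\{0\}$ we have $y_L=y_R=\kappa(z)$, and so $a=A_LA_R(1-\beta\gamma)$. Comparing entries,
\[
(U\delta^{\sigma_3})_+=(\delta_+A_R)^{\sigma_3}\,\Phi(\kappa(z),z).
\]
By \eqref{deltaid} the number $\delta_+A_R$ has modulus one, so the diagonal factor is unchanged by $\#$. Since $(\delta^{\sigma_3})^\#=\delta^{\sigma_3}$, it follows that $(U\delta^{\sigma_3})_-=(\delta_+A_R)^{\sigma_3}\Phi^\#(\kappa(z),z)$. Now apply \eqref{fact}.

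(iii) For fixed $y_L,y_R$, the functions $\beta,\gamma$ are analytic in $z$. Thus $\dbar$ acts only through $y_L$ and $y_R$. By \eqref{ric} and \eqref{gauss}, the derivatives of $\beta$ and $\gamma$ with respect to $y_R$ are at most $C|q_0(y_R)|e^{2v-v^2}$, and likewise for $y_L$. Within a sector, $y_R$ is constant where $|u+v|<2$ and equals $(u+v)/2$ elsewhere. The same holds for $y_L$ with $u-v$. This gives the bound.

(iv) Carry out the same construction for $q_0^c$. For this datum,
\begin{align*}
(A_L,B_L,B_R,A_R)&=(1,0,-(b^c)^*,a^c)&&\text{if }y\le-1,\\
(A_L,B_L,B_R,A_R)&=(a^c,b^c,0,1)&&\text{if }y\ge1 .
\end{align*}
Using $a^c(\delta^c)^2=\Delta^c$, we find that $(\beta^c,\gamma^c)$ equals $(0,p)$ in $\Omega_1$, $(0,0)$ in $\Omega_2$, and $(-p^*,0)$ in $\Omega_3$. That is, $U^c=U[p]$. On $\Sigma$, compare \eqref{bg} for $q_0$ and for $q_0^c$. By Lemma~\ref{scat}(i), Lemma~\ref{scalar} and \eqref{gauss},
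\[
|\beta-\beta^c|+|\gamma-\gamma^c|\le C\eps_0(1+|\log|z||)e^{2v-v^2}\le C\eps_0\,\rho(z).\qedhere
\]
\end{proof}

\subsubsection{Step 3: the $\dbar$-problem}

Our approximation to $M$ is
\[
G=e^{-i\vartheta\sigma_3/2}\,P\,U\,\delta^{\sigma_3}.
\]
It satisfies $|G|\le C$ and $\det G=1$, and $G_+=G_-V$ on $\R\setminus\{0\}$. At infinity $G=I+\cO(1/z)$, with a constant depending on $q_0$. The limit $G_1=\lim_{z\to i\infty}z(G-I)$ exists, and by \eqref{P1},
\begin{equation}\label{G1}
2i(G_1)_{12}=\sqrt8\,F(b_0)\,e^{-i\vartheta}.
\end{equation}

In $\C\setminus\R$, the distribution $\dbar G$ is a finite matrix measure $W=W_A+W_\Sigma$. The part $W_A$ has a density with respect to area, and this density obeys the bound of Proposition~\ref{ext}(iii). The part $W_\Sigma=\frac i2(G_+-G_-)\,dz$ lives on $\Sigma$. To describe it, put $J=U[p]_\bullet-U[p_0]_\bullet$. Explicitly,
\begin{equation}\label{J}
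J=j\,e_{21},\quad-j^*e_{12},\quad-j\,e_{21},\quad j^*e_{12}\qquad\text{on }\Sigma_1,\ \Sigma_2,\ \Sigma_3,\ \Sigma_4\text{ respectively}.
\end{equation}
We have $P_\bullet U[p]_\bullet=P_\circ(I+J)$, so Proposition~\ref{ext}(iv) gives
\begin{equation}\label{jumpG}
G_\bullet-G_\circ=e^{-i\vartheta\sigma_3/2}\big[P_\circ J+\cO(\eps_0\rho)\big]\delta^{\sigma_3}.
\end{equation}
By Lemma~\ref{jlem}, this jump is $\cO(\eta\rho)$.

Let $E=MG^{-1}=M\adj G$, where $\adj$ is the adjugate, a linear operation on $2\times2$ matrices. The jumps of $M$ and $G$ cancel, so $E$ is continuous across $\R\setminus\{0\}$. Being bounded, $E$ therefore solves the following problem.

\begin{dbp}
$E$ is bounded, $E=I+\cO(1/z)$ at infinity, and $\dbar E=M\adj W$ in the sense of distributions on $\C$.
\end{dbp}

\subsection{Analysis of the integral equation}

The measure $W$ need not be small, so we do not use a Neumann series. We estimate $M-G$ in $L^2$ on lines. For a function $X$ on $\C$, let $\|X\|_*$ be the supremum of $\|X\|_{L^2(L)}$ over all straight lines $L$. On a line of discontinuity both boundary values are counted.

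We use one standard fact. Arclength on a line is a Carleson measure for any half-plane, with an absolute constant. By Carleson's embedding theorem \cite[Ch.~II]{Gar}, a function in the Hardy space $H^2$ of a half-plane therefore has $L^2$ norm at most an absolute multiple of its $H^2$ norm on every line or ray in that half-plane. In particular, the Cauchy integral $X$ of a density $f$ on a line satisfies $\|X\|_*\le C\|f\|_2$.

\begin{prop}\label{L2}
We have $\int|M-G|\,d|W|\le C\eta^2$, where $G$ stands for $G_\circ$ on $\Sigma$.
\end{prop}

\begin{proof}
Split $W_A$ into two parts, with densities bounded by $Ce^{-v^2/2}h(u\pm v)$. Each part is an integral over $s$ of measures on the lines $u\pm v=s$, with densities of $L^2$ norm at most $Ch(s)$. The measure $W_\Sigma$ lives on two lines, with a density of $L^2$ norm at most $C\eta$. The inequalities of Cauchy--Schwarz and Minkowski give
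\begin{equation}\label{lines}
\int|X|\,d|W|\le C\eta\|X\|_*,\qquad\|K\|_*\le C\eta,\quad\text{where }K(z)=\frac1\pi\int\frac{dW(\zeta)}{z-\zeta}.
\end{equation}
The density of $W_A$ is bounded and integrable, so $K$ is continuous off $\Sigma$.

Let $N=M-G+K$. Since $\dbar K=W$, this function is analytic in $\C^\pm$. It lies in $H^2(\C^\pm)$, by \eqref{lines} and because $M-G$ is bounded and $\cO(1/z)$. On $\R$,
\[
N_+=N_-V+K(I-V).
\]
We now use the usual positivity argument for the defocusing problem (compare \cite{DZ03}). The two Hardy spaces are orthogonal, so $\int_\R\tr(N_+N_-^\dagger)\,dz=0$. Also $\frac12(V+V^\dagger)=\operatorname{diag}(1-|r|^2,1)\ge(\cosh m)^{-2}I$. With $L^2(\R)$ norms, it follows that
\[
(\cosh m)^{-2}\|N_-\|_2^2\le\re\int_\R\tr(N_-VN_-^\dagger)\,dz\le C\|K\|_2\|N_-\|_2 .
\]
Thus $\|N_\pm\|_2\le C\eta$, whence $\|N\|_*\le C\eta$ and $\|M-G\|_*\le C\eta$. The first inequality in \eqref{lines} completes the proof.
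\end{proof}

The $\dbar$-problem implies the integral equation
\[
E(z)=I+\frac1\pi\int\frac{M(\zeta)\adj dW(\zeta)}{z-\zeta}.
\]
Indeed, the difference of the two sides is entire. Since $M$ is bounded, the argument for \eqref{lines} shows that this difference is bounded in $L^2$ on horizontal lines, and so it vanishes. The support of $W$ lies within a bounded distance of $\Sigma$. We may therefore multiply by $z$ and let $z\to i\infty$, by dominated convergence. With Proposition~\ref{L2},
\begin{equation}\label{E1}
M_1-G_1=\frac1\pi\int M\adj dW=\frac1\pi\int G\adj dW+\cO(\eta^2).
\end{equation}

\subsection{Asymptotics for NLS}

\begin{proof}[Proof of Proposition~\ref{core}]
We claim that the $(1,2)$ entry of the last integral in \eqref{E1} is $\cO(\eps)$. The contribution of $W_A$ is $\cO(\eps_0)$, since $|G|\le C$. On $\Sigma$ we have $\adj J=-J$ and $U_\circ=I+\cO(\eps_0\rho)$, so \eqref{jumpG} gives
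\[
G_\circ\adj(G_\bullet-G_\circ)=-e^{-i\vartheta\sigma_3/2}\,P_\circ JP_\circ^{-1}\,e^{i\vartheta\sigma_3/2}+\cO(\eps_0\rho).
\]
The side $\circ$ is the left side of both $\Sigma_1$ and $\Sigma_3$, and the right side of both $\Sigma_2$ and $\Sigma_4$. It is thus enough to bound the integral of $(P_\circ JP_\circ^{-1})_{12}$ over each pair of opposite rays. Substitute $z\to-z$ on $\Sigma_3$. By \eqref{parity} and \eqref{J},
\[
\int_{\Sigma_1\cup\Sigma_3}(P_\circ JP_\circ^{-1})_{12}\,dz=\int_{\Sigma_1}\big(j(z)+j(-z)\big)\,(P_\circ e_{21}P_\circ^{-1})_{12}\,dz .
\]
This is $\cO(\eps)$ by Lemma~\ref{jlem}. The pair $\Sigma_2\cup\Sigma_4$ gives the same expression over $\Sigma_2$, with $-j^*$ and $e_{12}$ in place of $j$ and $e_{21}$. The claim is proved.

Since $\eta^2\le m\eps$, formulas \eqref{recon}, \eqref{G1} and \eqref{E1} yield
\[
q(0,1/8)=\sqrt8\,F(b_0)\,e^{-i\vartheta}+\cO(\eps).
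\]
Finally, $F$ is smooth, $|b_0-b(0)|\le C\eps_0$, and \eqref{thetas} replaces $\vartheta$ by $\Theta(0,1/8)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{L1}]
Fix $x$ and $t$, and put $\lambda=\sqrt{8t}$. By Galilean and scaling invariance, the solution $\tilde q$ with datum
\begin{equation}\label{sym}
\tilde q_0(y)=\lambda e^{2iz_0\lambda y}q_0(\lambda y)
\end{equation}
satisfies $\tilde q(0,1/8)=\lambda e^{-ix^2/(4t)}q(x,t)$. From \eqref{zs},
\[
\tilde b(s)=b(z_0+s/\lambda),\qquad\tilde\nu(s;y)=\nu(z_0+s/\lambda;\lambda y),
\]
and hence $\tilde\Theta(0,1/8)=\Theta(x,t)$. Also $\|\tilde q_0\|_1=m$ and $\omega(|y|/\lambda)\le\omega(|y|/\sqrt t)$. Proposition~\ref{core}, applied to $\tilde q_0$, therefore gives the estimate for $q_0\in C_c^\infty$.

A general $q_0$ is the limit in $L^1\cap L^2$ of such data with $L^1$ norm at most $m$. Along a subsequence, the solutions at time $t$ converge almost everywhere. The quantities $b(z_0)$ and $\Theta(x,t)$, and the right side of the estimate, converge as well. This proves the estimate in general. The integral on its right side is at most $m$ and tends to zero as $t\to\infty$. Since $|F(b)|\le C|b|\le Cm$, we obtain \eqref{disp}.
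\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{scat}(iii), applied at an arbitrary center, the logarithmic moment makes $\nu$ Dini continuous. So \eqref{outer} gives $\arg a(z)=-\int_0^\infty(\nu(z+s)-\nu(z-s))\,ds/s$ for real $z$. Since $\arg r=\arg b-\arg a$, formula \eqref{argalpha} becomes
\[
\alpha(z)=F(b(z))\,e^{-i\Theta_0(z)},\qquad\Theta_0(z)=\int_0^\infty\frac{\nu(z+s)+\nu(z-s)-2\nu(z)\mathbf 1_{s<1}}{s}\,ds .
\]
In particular $\alpha$ is continuous. In view of Theorem~\ref{L1}, it remains to compare $\Theta(x,t)$ with $\Theta_0(z_0)+\nu(z_0)\log(8t)$. The latter equals $\tilde\Theta_0(0)$ for the datum \eqref{sym}, so we may again take $x=0$ and $t=1/8$.

Let $\Theta_1=\int_\R|s|\nu(s)(s^2+1)^{-1}ds$. By Lemma~\ref{scat}(i),
\[
|\nu(s)-2\nu(s;s/2)-\sgn(s)\nu(s)|\le\frac2\pi\int_{|y|>|s|/2}|q_0|\,dy .
\]
Therefore $|\Theta(0,1/8)-\Theta_1|\le C\int|q_0|\log(1+4y^2)\,dy\le C\int|q_0|\,\omega(|y|)\,dy$. On the other hand,
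\[
\Theta_0(0)-\Theta_1=\int_0^\infty\frac{\nu(s)+\nu(-s)-2\nu(0)}{s(s^2+1)}\,ds,
\]
which obeys the same bound by Lemma~\ref{scat}(iii) and \eqref{omegaint}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rates}]
The first case follows by dominated convergence. The third follows from $\omega(|y|/\sqrt t)\le C(1+y^2)t^{-1}\log^2t$, valid for $t\ge2$. For $1/2<\sigma<5/2$, the function $\lambda^{-\sigma}\omega(\lambda)$ lies in $L^2(0,\infty)$, and the Cauchy--Schwarz inequality gives
\[
\int|q_0|\,\omega(|y|/\sqrt t)\,dy\le C_\sigma\,t^{1/4-\sigma/2}\,\big\||y|^\sigma q_0\big\|_2 .
\]
Apply this to $q_0\mathbf 1_{|y|>R}$, use the third bound on $|y|\le R$, and let first $t\to\infty$ and then $R\to\infty$.
\end{proof}

\subsection{Sharpness of the estimates}\label{sec:sharp}

In this section the positive constants $c,C$ may depend on $q_0$. We prepare two inequalities.

Suppose first that $q_0\ge0$, and put
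\[
d(s)=\iint\big(1-\cos2s(y_1-y_2)\big)\,q_0(y_1)q_0(y_2)\,dy_1dy_2 .
\]
Let $m_y$ and $b(s;y)$ be the $L^1$ norm and the coefficient $b$ of $q_0\mathbf 1_{(y,\infty)}$. By Lemma~\ref{scat}(ii), $\sinh^2m_y-|b(s;y)|^2$ is at least the part of $d(s)$ coming from $(y,\infty)^2$. Moreover $\sinh^2m-\sinh^2m_y\ge m^2-m_y^2$, which is at least half of the remaining part. Since $b(0)=\sinh m$, we conclude that
\begin{equation}\label{drop}
\nu(0)-\nu(s;y)\ge c\,d(s),\qquad s\in\R,\quad-\infty\le y<\infty .
\end{equation}

Suppose next that $q_0\in H^1$, not necessarily nonnegative, satisfies the hypothesis of Theorem~\ref{main}. With $x=-4tz$, set
\[
g(z,t)=t^{1/2}e^{-ix^2/(4t)}q(x,t),\qquad g_0(z,t)=\alpha(z)e^{-i\nu(z)\log(8t)},
\]
and $\cR(T)=\sup_{T\le t\le2T}t^{1/2}\|\cE(\cdot,t)\|_\infty$. The functions $g,g_0$ are bounded and continuous, and $|g-g_0|\le\cR(T)$ for $T\le t\le2T$. They solve
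\[
i\partial_tg+\frac1{16t^2}\partial_z^2g=\frac2t|g|^2g,\qquad i\partial_tg_0=\frac2t|g_0|^2g_0 .
\]
Hence, as distributions,
\[
\partial_z^2g_0=-\partial_z^2(g-g_0)-16it^2\partial_t(g-g_0)+32t\big(|g|^2g-|g_0|^2g_0\big).
\]
Fix $z_1\in\R$ and a nonzero $\chi\in C_c^\infty(1,2)$ with $\chi\ge0$. Test this identity against $\chi(t/T)\,\overline{g_0(z_1,t)}\,\varphi(z)$, where $\varphi(z)=e^{-\sqrt T|z-z_1|}$. This is allowed by approximation, because $\varphi''$ is a finite measure: it equals $T\varphi$ minus a point mass $2\sqrt T$ at $z_1$. The right side contributes at most $CT^{3/2}\cR(T)$. On the left side, take real parts and use $-2\re[\bar w_0(w-w_0)]=|w-w_0|^2+|w_0|^2-|w|^2$. With $z_\zeta=z_1+\zeta/\sqrt T$, the result is
\begin{multline}\label{inverse}
\iint\chi(\tau)e^{-|\zeta|}\Big\{|g_0(z_\zeta,T\tau)-g_0(z_1,T\tau)|^2\\
+\tfrac12\big(\nu(z_1)-\nu(z_\zeta)\big)\Big\}\,d\zeta\,d\tau\le C\,\cR(T).
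\end{multline}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(a) Here $\alpha$ is smooth and $\nu$ is a nonzero Schwartz function. Choose $z_1$ with $\nu(z_1)\nu'(z_1)\ne0$. The second term in \eqref{inverse} contributes $\cO(1/T)$, since its linear part is odd in $\zeta$. For fixed $\zeta$ and $\tau$, the first term multiplied by $T/\log^2T$ tends to $|\alpha(z_1)\nu'(z_1)\zeta|^2$. By Fatou's lemma, $\cR(T)\ge cT^{-1}\log^2T$ for large $T$.

(b) Choose $T_k\ge4^k$ with $\phi(t)\le4^{-k}$ for $t\ge T_k$, and a nonzero $\chi\in C_c^\infty(1,2)$ with $\chi\ge0$. Let
\[
q_0(y)=\sum_{k\ge1}2^{-k}\,T_k^{-1/4-\sigma/2}\,\chi(y/\sqrt{T_k}).
\]
This function is nonnegative and lies in $H^1\cap L^{2,\sigma}$. Take $z_1=0$ in \eqref{inverse}, drop the first term, and use \eqref{drop} with $y=-\infty$. For large $T$,
\[
\cR(T)\ge c\iint\frac{(y_1-y_2)^2}{T+(y_1-y_2)^2}\,q_0(y_1)q_0(y_2)\,dy_1dy_2\ge c\int_{|y|\ge\sqrt T}q_0\,dy .
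\]
The last step restricts $y_2$ to a fixed bounded set on which $q_0$ has positive integral. Thus $\cR(T_k)\ge c\,2^{-k}T_k^{1/4-\sigma/2}$ for large $k$, whereas $\phi\le4^{-k}$ on $[T_k,2T_k]$.

(c) The condition is sufficient by Corollary~\ref{rates}. Suppose that it fails. Since $\int_0^1(1-\cos2sL)\,ds/s\ge c\log L$ for $L\ge1$, we then have $\int_0^1d(s)\,ds/s=\infty$.

Consider \eqref{Theta} at $x=0$. The range $|s|>1$ contributes a bounded amount, by Lemma~\ref{scat}(iv). In the range $|s|\le1$, the term $\nu(s)$ contributes nothing, because $\nu$ is even for real data. The term $-2\nu(s;4ts)$ contributes a nonpositive amount for $s>0$, and for $s<0$ we use \eqref{drop}. Altogether,
\[
\Theta(0,t)\le C+\nu(0)\log(1+8t)-c\int_0^1\frac{s\,d(s)}{s^2+1/(8t)}\,ds .
\]
So the continuous function $\Theta(0,t)-\nu(0)\log(8t)$ tends to $-\infty$.

If \eqref{ZM} held with an error $o(t^{-1/2})$, then by Theorem~\ref{L1} the functions
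\[
z\mapsto F(b(z))\exp\big(-i\Theta(-4tz,t)+i\nu(z)\log(8t)\big)
\]
would converge in $L^\infty$ as $t\to\infty$. They are continuous, so they would converge at $z=0$. This is impossible, since $F(b(0))\ne0$ and the phase tends continuously to infinity.
\end{proof}

\begin{remark}
The hypothesis $q_0\in L^2$ serves only to define the solution and to make the phase integrals converge at infinity; $\|q_0\|_2$ enters none of the constants in Theorems~\ref{main} and~\ref{L1}. Two questions are left open. We have not determined how these constants grow with $\|q_0\|_1$, and in particular we do not know whether \eqref{disp} holds with an absolute constant. Nor do we know whether \eqref{Theta} describes the phase in the $L^2$ asymptotics of \cite{Chen} when $q_0\notin L^1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Chen} X. Chen, \emph{Failure of fixed-profile modified scattering and generalized modified scattering for the 1D defocusing cubic NLS}, arXiv:2608.02534 (2026).

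\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{CP} S. Cuccagna and D. E. Pelinovsky, \emph{The asymptotic stability of solitons in the cubic NLS equation on the line}, Appl. Anal. \textbf{93} (2014), 791--822.

\bibitem{DIZ} P. Deift, A. Its and X. Zhou, \emph{Long-time asymptotics for integrable nonlinear wave equations}, in Important Developments in Soliton Theory, Springer, 1993, 181--204.

\bibitem{DZ93} P. Deift and X. Zhou, \emph{A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation}, Ann. of Math. \textbf{137} (1993), 295--368.

\bibitem{DZ94} P. Deift and X. Zhou, \emph{Long-time asymptotics for integrable systems. Higher order theory}, Comm. Math. Phys. \textbf{165} (1994), 175--191.

\bibitem{DZ03} P. Deift and X. Zhou, \emph{Long-time asymptotics for solutions of the NLS equation with initial data in a weighted Sobolev space}, Comm. Pure Appl. Math. \textbf{56} (2003), 1029--1077.

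\bibitem{DM} M. Dieng and K. D. T.-R. McLaughlin, \emph{Long-time asymptotics for the NLS equation via $\bar\partial$ methods}, arXiv:0805.2807 (2008).

\bibitem{DMM} M. Dieng, K. D. T.-R. McLaughlin and P. D. Miller, \emph{Dispersive asymptotics for linear and integrable equations by the $\bar\partial$ steepest descent method}, Fields Inst. Commun. \textbf{83} (2019), 253--291.

\bibitem{FT} L. D. Faddeev and L. A. Takhtajan, \emph{Hamiltonian Methods in the Theory of Solitons}, Springer, 1987.

\bibitem{Gar} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{HN} N. Hayashi and P. I. Naumkin, \emph{Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations}, Amer. J. Math. \textbf{120} (1998), 369--389.

\bibitem{IT} M. Ifrim and D. Tataru, \emph{Global bounds for the cubic nonlinear Schr\"odinger equation (NLS) in one space dimension}, Nonlinearity \textbf{28} (2015), 2661--2675.

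\bibitem{Its} A. R. Its, \emph{Asymptotics of solutions of the nonlinear Schr\"odinger equation and isomonodromic deformations of systems of linear differential equations}, Soviet Math. Dokl. \textbf{24} (1981), 452--456.

\bibitem{LY} J. Liu and C. Yang, \emph{Higher order asymptotics for the nonlinear Schr\"odinger equation}, J. Spectr. Theory (2026), DOI 10.4171/JST/611; arXiv:2412.08943.

\bibitem{MM} K. T.-R. McLaughlin and P. D. Miller, \emph{The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights}, Int. Math. Res. Pap. (2006), Art. ID 48673.

\bibitem{SA} H. Segur and M. J. Ablowitz, \emph{Asymptotic solutions and conservation laws for the nonlinear Schr\"odinger equation I}, J. Math. Phys. \textbf{17} (1976), 710--713.

\bibitem{Ts} Y. Tsutsumi, \emph{$L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups}, Funkcial. Ekvac. \textbf{30} (1987), 115--125.

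\bibitem{ZM} V. E. Zakharov and S. V. Manakov, \emph{Asymptotic behavior of nonlinear wave systems integrated by the inverse scattering method}, Soviet Phys. JETP \textbf{44} (1976), 106--112.

\end{thebibliography}

\end{document}
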